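\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\zo}{\zeta^{o,\mathfrak m}}
\newcommand{\HH}{\mathcal H}
\newcommand{\gr}{gr^{\mathcal D}}
\newcommand{\kk}{\mathbf k}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\title{Sum odd motivic multiple zeta values in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jin and Li showed that sum odd motivic multiple zeta values with odd entries give bases of the depth-graded motivic multiple zeta values relative to $\mu_2$ in depth two, even weight, and in depth three, odd weight. They conjectured the analogue in every depth. We extend their family to all weights and prove that, in any depth, its members with no four consecutive entries greater than one are linearly independent. We then prove the conjecture asymptotically in every fixed depth: in weight $N$ the family spans all but a proportion $O(N^{-3/2}\log^5N)$ of the space. In depth four, where the dimension is about $N^3/48$, the codimension is $O(\log^8N)$.
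\end{abstract}
\maketitle

\section{Introduction}

The sum odd multiple zeta value with index $\kk=(k_1,\dots,k_r)$ is
\[
\zeta^o(\kk)=\sum_{0<n_1<\cdots<n_r,\ n_i\ \mathrm{odd}}\frac1{n_1^{k_1}\cdots n_r^{k_r}},\qquad k_i\geq1,\ k_r\geq 2.
\]
It has weight $N=k_1+\cdots+k_r$ and depth $r$. These numbers were studied in depth two by Kaneko and Tasaka \cite{KT}, and they are the multiple $t$-values of Hoffman \cite{Hof}. They lift to elements $\zo(\kk)$, defined also for $k_r=1$, of the algebra $\HH$ of motivic multiple zeta values relative to $\mu_2$. Denote by $\gr_r\HH_N$ the depth-graded piece of $\HH$ of weight $N$ and depth $r$, and put
\[
I_{N,r}=\{(k_1,\dots,k_r)\in\mathbb Z_{\geq1}^r;\ k_1+\cdots+k_r=N,\ k_1,\dots,k_{r-1}\ \mathrm{odd}\}.
\]
If $N\equiv r \bmod 2$, all entries of these indices are odd. Otherwise the last one is even. By the work of Deligne \cite{Del} and Glanois \cite{Gla},
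\begin{equation}\label{dim}
\dim\gr_r\HH_N=|I_{N,r}|\sim\frac{N^{r-1}}{2^{r-1}(r-1)!}\qquad(N\to\infty).
\end{equation}

Jin and Li \cite{JL} proved the following result.

\begin{Thm}(Jin, Li)\label{JL}
Let $r\in\{2,3\}$, $N\geq r+2$ and $N\equiv r\bmod2$. The images of $\zo(\kk)$, $\kk\in I_{N,r}$, form a basis of $\gr_r\HH_N$.
\end{Thm}

Their proof shows that a matrix $E$ of order $|I_{N,r}|$, which describes the motivic Galois action, is diagonally dominant. They conjectured that $E$ is invertible in every depth, which would extend Theorem \ref{JL} to all $r$. However, the bound on the ratio of the remaining terms to the diagonal term is $(r-1)/2$, so the argument stops at $r=3$.

Later Murakami \cite{Mur} showed that the $\zo(\kk)$ with $k_i\in\{2,3\}$ are a basis of Brown's motivic multiple zeta values. Charlton \cite{Cha} showed that those with $k_i\in\{1,2\}$ are a basis of $\HH$, and Machida \cite{Mac} found a related basis whose periods need no regularization. These bases have depth proportional to the weight, and they do not describe $\gr_r\HH$ for fixed $r$. We know of no earlier result on the conjecture of Jin and Li in unbounded weight for any $r\geq4$.

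Our first result contains Theorem \ref{JL} and has no restriction on the depth or on the parity of the weight.

\begin{Thm}\label{A}
For all $N\geq r\geq1$, the images in $\gr_r\HH_N$ of the elements
\[
\{\zo(\kk);\ \kk\in I_{N,r},\ \kk\text{ has no four consecutive entries}>1\}
\]
are linearly independent. In particular the $\zo(\kk)$, $\kk\in I_{N,r}$, give a basis of $\gr_r\HH_N$ if $r\leq3$ or $N\leq r+6$.
\end{Thm}

Taking all depths together, this gives more than $1.6^N$ independent elements for large $N$, while $\dim\HH_N$ has order $(1.618\ldots)^N$.

Our main result concerns the whole family. Denote by $d(N,r)$ the codimension in $\gr_r\HH_N$ of the span of the $\zo(\kk)$, $\kk\in I_{N,r}$. By \eqref{dim} it is also the number of independent linear relations among their images.

\begin{Thm}\label{B}
$(i)$ There is a constant $C$ such that $d(N,4)\leq C\log^8N$ for all $N\geq4$.\\
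$(ii)$ For every $r\geq4$ there is a constant $C_r$ such that
\[
d(N,r)\leq C_rN^{r-5/2}\log^5N\qquad\text{for all }N\geq r.
\]
Hence the $\zo(\kk)$, $\kk\in I_{N,r}$, span a subspace of $\gr_r\HH_N$ of dimension
\[
\bigl(1-O_r(N^{-3/2}\log^5N)\bigr)\dim\gr_r\HH_N .
\]
For $N\equiv r\bmod 2$ the bounds in $(i)$ and $(ii)$ also hold for the corank of $E$.
\end{Thm}

The conjecture itself predicts $d(N,r)=0$ for all $N\equiv r\bmod 2$. We do not prove this, even for $r=4$.

Applying the period map to Theorems \ref{A} and \ref{B}, we obtain a statement about real numbers. For $k_r=1$, $\zeta^o(\kk)$ means the period of $\zo(\kk)$.

\begin{Thm}
Every multiple zeta value relative to $\mu_2$ of weight $N$ and depth at most $3$ is a $\QQ$-linear combination of the $\zeta^o(\kk)$, $\kk\in I_{N,r}$, $r\leq3$. Those of depth at most $4$ lie in the span of the $\zeta^o(\kk)$, $\kk\in I_{N,r}$, $r\leq4$, and $O(\log^8N)$ further numbers.
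\end{Thm}

The proof of Theorem \ref{B} is analytic. We reduce to an equation $F+KF=0$ for a homogeneous polynomial $F$, where $K$ is a signed sum of linear substitutions. A cancellation in $K^3$ shows that, in a high power of $K$, only substitutions which mix at least four variables matter. These map the unit polydisc into a region where $F$ is controlled by few linear conditions. The idea of splitting a power of an operator into a small part and a part of small rank comes from the theory of transfer operators, compare Ruelle \cite{Rue}. The polynomial description of the depth-graded Galois action is taken from Brown \cite{Bro}; see also Tasaka \cite{Tas}.

In Section \ref{sgal} we compute the Galois action and remove the entries equal to one. In Section \ref{sK} we study the operator $K$ and prove Theorem \ref{A}. The two parts of Theorem \ref{B} are proved in Sections \ref{sfour} and \ref{shigh}.

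\section{Motivic Galois action}\label{sgal}

\subsection{Motivic multiple zeta values relative to $\mu_2$}
We use the conventions of \cite[Section 2]{JL}, and recall the facts that we need.

There is a surjection $\mathcal I^{\mathfrak m}:\QQ\langle e^0,e^1,e^{-1}\rangle\to\HH$, whose source is the graded dual of $\QQ\langle e_0,e_1,e_{-1}\rangle$. The depth filtration counts the letters $e^{\pm1}$, and
\[
\zo(\kk)=\mathcal I^{\mathfrak m}\Bigl(\tfrac{e^1-e^{-1}}2(e^0)^{k_1-1}\,\tfrac{e^1+e^{-1}}2(e^0)^{k_2-1}\cdots\tfrac{e^1+e^{-1}}2(e^0)^{k_r-1}\Bigr).
\]
For $m\geq1$ the element $\zo(m)$ has non-zero period, so it is non-zero in $\gr_1\HH$.

Let $A_r$ be the span of the words of length $r$ in letters $f_1,f_3,f_5,\dots$, with $f_n$ of weight $n$. By \cite{Del} and \cite{Gla} (see \cite[Section 2.3]{JL}), there is an isomorphism $\gr_r\HH\cong A_r\oplus\bigoplus_{n\geq1}A_{r-1}\zeta^{\mathfrak m}(2)^n$ of weight-graded spaces. This gives \eqref{dim}.

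For odd $n$ the motivic Galois action gives a map $\partial_n:\gr_r\HH_N\to\gr_{r-1}\HH_{N-n}$. It is induced by the transpose of
\[
w\longmapsto\sigma_n\circ w=\delta_n(w)+w\sigma_n .
\]
Here $\sigma_1=e_{-1}$ and $\sigma_n=\mathrm{ad}(e_0)^{n-1}\bigl(2^{n-1}e_1+(1-2^{n-1})e_{-1}\bigr)$ for $n\geq3$. The derivation $\delta_n$ kills $e_0$, sends $e_1$ to $[\sigma_n,e_1]$, and commutes with the exchange of $e_1$ and $e_{-1}$.

\subsection{The action on sum odd values}
Let $y_1,y_2,\dots$ be non-commuting letters. Write $y_\kk=y_{k_1}\cdots y_{k_r}$, and let $\langle\ ,\ \rangle$ be the pairing for which words are orthonormal. Put $c_1=-1$ and $c_n=2^n-1$ for odd $n\geq3$. For odd $n$ define a derivation $D_n$ and an operator $s_n$ by
\[
D_ny_m=\sum_{b=1}^n(-1)^{b-1}\binom{n-1}{b-1}[y_{m+n-b},y_b],\qquad s_nw=c_ny_nw+D_nw .
\]
The symmetry $b\mapsto n+1-b$ shows that $D_ny_1=0$.

The next lemma is in \cite[Section 5]{JL} for odd entries. In general it is the depth-graded form of formulas of Murakami \cite{Mur} and Charlton \cite{Cha}. We include a short proof.

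\begin{lem}\label{action}
For every index $\kk$ of depth $r\geq2$ we have, in $\gr_{r-1}\HH$,
\[
2\,\partial_n\zo(\kk)=\sum_{\mathbf l}\langle s_ny_{\mathbf l},y_\kk\rangle\,\zo(\mathbf l).
\]
\end{lem}
\begin{pf}
Put $p=e_1+e_{-1}$ and $q=e_1-e_{-1}$, and use the basis of words in $e_0,p,q$. Then $\zo(\kk)$ is the image of the dual basis element of
\[
w_\kk=qe_0^{k_1-1}pe_0^{k_2-1}\cdots pe_0^{k_r-1}.
\]
With $P=\mathrm{ad}(e_0)^{n-1}p$ and $Q=\mathrm{ad}(e_0)^{n-1}q$ we have
\[
2\sigma_n=P+c_nQ,\quad 2\delta_np=[P,p]+c_n[Q,q],\quad 2\delta_nq=[P,q]+c_n[Q,p].
\]
A non-empty word which is not of the form $w_{\mathbf l}$ begins with $e_0$, or begins with $p$, or contains $q$ at least twice. The span of these words is stable under $\sigma_n\circ$, so we may calculate modulo it.

In $2\sigma_n\circ w_{\mathbf l}$ the only surviving term involving $Q$ is $c_nw_{(n,\mathbf l)}$. The surviving terms involving $P$ are obtained by replacing one factor $e_0^{l_i-1}$ by $e_0^{l_i-1}P-Pe_0^{l_i-1}$. Since $n$ is odd,
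\[
P=\sum_b(-1)^{b-1}\binom{n-1}{b-1}e_0^{n-b}pe_0^{b-1}=\sum_b(-1)^{b-1}\binom{n-1}{b-1}e_0^{b-1}pe_0^{n-b}.
\]
So these terms correspond to $D_ny_{\mathbf l}$. The lemma follows by transposition.
\end{pf}

The words having a letter with even subscript before the last position span a subspace stable under all $s_n$. From now on we set these words equal to zero. Denote by $M$ the resulting quotient of the span of the non-empty words. Its part $M_{N,r}$ of weight $N$ and depth $r$ has the basis $y_\kk$, $\kk\in I_{N,r}$. Let $V\subseteq M$ be the smallest subspace which contains all $y_m$ and is stable under all $s_n$. Denote by $v(N,r)$ the codimension of $V_{N,r}$ in $M_{N,r}$.

\begin{lem}\label{orth}
If $\sum_{\kk\in I_{N,r}}a_\kk\zo(\kk)=0$ in $\gr_r\HH_N$, then $a=\sum a_\kk y_\kk$ is orthogonal to $V_{N,r}$. Hence $d(N,r)\leq v(N,r)$.
\end{lem}
\begin{pf}
Let $n_1+\cdots+n_{r-1}+m=N$. By Lemma \ref{action}, $2^{r-1}\partial_{n_{r-1}}\cdots\partial_{n_1}$ transforms the relation into $\langle s_{n_1}\cdots s_{n_{r-1}}y_m,a\rangle\,\zo(m)=0$.
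\end{pf}

\begin{rem}\label{remE}
For $r\geq2$ and $N\equiv r\bmod2$, the matrix $E$ of \cite{JL} is the matrix of $y_nw\mapsto\frac12s_nw$ on $M_{N,r}$. The image of this map contains $V_{N,r}$, so the corank of $E$ is also at most $v(N,r)$.
\end{rem}

\subsection{The entries equal to one}
Let $W_{N,r}\subseteq M_{N,r}$ be spanned by the words without $y_1$. For $r\geq2$ define
\[
B_{N,r}:W_{N,r}\to W_{N,r},\qquad y_nw\mapsto s_nw\ \text{ with all words containing $y_1$ deleted}.
\]
For odd $n\geq3$ let $B_{n,1}$ be multiplication by $c_n$. The \emph{type} of $\kk\in I_{N,r}$ is the sequence in $\{0,1\}^r$ which has a $1$ exactly where $k_i=1$. We order types lexicographically.

\begin{prop}\label{red}
$(i)$ Suppose that all $B_{n,j}$ with $j\leq3$ are invertible. Then no non-zero element orthogonal to $V_{N,r}$ is supported on indices without four consecutive entries $>1$.\\
$(ii)$ We have
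\[
v(N,r)\leq r2^r\max_{j\leq r,\ n\leq N}N^{r-j}\dim\ker B_{n,j}.
\]
\end{prop}
\begin{pf}
Let $L$ and $R$ be left and right multiplication by $y_1$ on $M$, so that $s_1=R-2L$. Put $s_1'=L$ and $s_n'=s_n$ for $n\geq3$, and define $V'$ like $V$, using the $s'_n$. We claim that $V=V'$. Since $D_ny_1=0$, the operator $R$ commutes with all $s_n$ and $s_n'$. Moreover $Ry_m\in V\cap V'$ for every $m$: it is $0$ for even $m$, it is $s_my_1/c_m$ for odd $m\geq3$, and $Ry_1=Ly_1=-s_1y_1$. Thus $R$ preserves $V$ and $V'$, and the claim follows.

For $0\leq i\leq r-2$ define $T_i$ on $M_{N,r}$ by $T_i(uy_nw)=u\,s_n'(w)$, where $u$ has length $i$. The product $\Pi=T_0T_1\cdots T_{r-2}$ sends $y_\kk$ to $s'_{k_1}\cdots s'_{k_{r-1}}y_{k_r}$. So its image is $V_{N,r}$.

We show that each $T_i$ is block triangular with respect to the order on types. It fixes the words with $y_1$ in position $i+1$. Write any other word as $uzw$, where $u$ has length $i$, the word $z$ has length $j\geq1$ and contains no $y_1$, and $w$ is empty or begins with $y_1$. Let $y_n$ be the first letter of $z$.
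\begin{itemize}
\item If $D_n$ acts on a later letter of $z$ and creates a $y_1$, the type increases.
\item If $D_n$ acts on the first letter of $w$, the result is zero.
\item If $D_n$ acts on a later letter of $w$, the initial $y_1$ of $w$ moves one place to the left, and the type increases.
\end{itemize}
The other terms have the original type, and their sum is $uB(z)w$. Hence every diagonal block of $T_i$ is an identity matrix or a direct sum of at most $N^{r-j}$ operators $B_{n',j}$ with $n'\leq N$. In the second case the type contains $j$ consecutive zeros.

Under the hypothesis of $(i)$, the principal submatrix of $\Pi$ on the types without four consecutive zeros is block triangular with invertible diagonal blocks. So it is invertible, which proves $(i)$. The corank of a product is at most the sum of the coranks of the factors. The corank of a block triangular matrix is at most the sum of the coranks of its diagonal blocks. This proves $(ii)$.
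\end{pf}

\section{The operator $K$}\label{sK}

From now on we extend scalars to $\mathbb C$. Denote by $\|\cdot\|$ the sum of the absolute values of the coefficients, and also the associated operator norm.

\subsection{The calculation in depth at most three}
Let $r\geq2$ and put $\pi(n,b)=(-1)^{b-1}\binom{n-1}{b-1}/(2^n-1)$. For $2\leq i\leq r$ define operators on $W_{N,r}$, which we call \emph{moves}:
\[
\begin{split}
K_i^+y_\kk&=\sum_b\pi(k_1,b)\,y_{k_2}\cdots y_{k_{i-1}}\,(y_{k_i+k_1-b}\,y_b)\,y_{k_{i+1}}\cdots y_{k_r},\\
K_i^-y_\kk&=\sum_b\pi(k_1,b)\,y_{k_2}\cdots y_{k_{i-1}}\,(y_b\,y_{k_i+k_1-b})\,y_{k_{i+1}}\cdots y_{k_r}.
\end{split}
\]
The sums run over those $2\leq b\leq k_1$ which give a basis word of $W_{N,r}$. Thus $b$ is odd, except for the move $K_r^+$ when $N\not\equiv r\bmod2$, where $b$ is even. Put
\[
K=\sum_{i=2}^r(K_i^+-K_i^-).
\]
Then $B_{N,r}y_\kk=c_{k_1}(1+K)y_\kk$, so $B_{N,r}$ and $1+K$ have the same corank. For odd $n\geq 3$,
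\begin{equation}\label{mass}
\sum_{b\geq3\ \mathrm{odd}}|\pi(n,b)|=\frac{2^{n-2}-1}{2^n-1},\qquad\sum_{b\ \mathrm{even}}|\pi(n,b)|=\frac{2^{n-2}}{2^n-1}.
\end{equation}
So each move with odd $b$ has norm less than $\frac14$, and $\|K_i^+-K_i^-\|<\frac12$ in all cases.

\medskip
\noindent{\bf Proof of Theorem \ref{A}:}
In depth two and three we have $\|K\|<1$. Thus $B_{n,j}$ is invertible for $j\leq3$. This step is the dominance argument of \cite{JL}. The linear independence now follows from Lemma \ref{orth} and Proposition \ref{red}$(i)$. An index in $I_{N,r}$ with four consecutive entries $>1$ has $r\geq4$ and $N-r\geq7$. So the last assertion follows from \eqref{dim}.\hfill$\Box$

\begin{rem}
Put $O=x^3/(1-x^2)$ and $f=x(1+O+O^2+O^3)$. The indices of Theorem \ref{A} which end in $1$ are counted by weight by $f/(1-f)$. Their numbers are positive and supermultiplicative in $N$, and $f(5/8)>1$. Hence they exceed $1.6^N$ for large $N$.
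\end{rem}

\subsection{A cancellation}
In the rest of the paper $r\geq4$. We call the move $K_i^\pm$ \emph{long} if $i\geq4$. A \emph{path} of length $m$ is a sequence $\gamma=(\gamma_1,\dots,\gamma_m)$ of moves, and $K_\gamma$ is their composition, with $\gamma_1$ applied first.

\begin{lem}\label{slow}
There is an integer $a=a(r)\geq1$ with the following property. For all $N$, all integers $h\geq1$ and all $F\in\ker(1+K)$,
\[
\|F\|\leq2\sum_\gamma\|K_\gamma F\|,
\]
where $\gamma$ runs over the paths of length $ah$ with more than $h$ long moves.
\end{lem}
\begin{pf}
Write $K=K'+K''$ with $K'=K_2^+-K_2^-+K_3^+-K_3^-$. Then $\|K'\|\leq1$ and $\|K''\|\leq r/2$. We have the identity
\[
K_2^-K_3^+K_2^-=K_3^+K_3^-K_2^+ .
\]
Indeed, both sides send $y_{k_1}y_{k_2}y_{k_3}w$ to
\[
\sum_{b,b',b''\geq3\ \mathrm{odd}}\pi(k_1,b)\,\pi(b,b')\,\pi(k_1+k_2-b,b'')\;y_{b''}\,y_{k_1+k_2+k_3-b'-b''}\,y_{b'}\,w .
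\]
These two products occur in $K'^3$ with opposite signs. Each of the other $62$ products has norm at most $1/64$. So $\|K'^3\|\leq31/32$, and $\|K'^j\|\leq\rho^{j-2}$ for all $j\geq0$, where $\rho=(31/32)^{1/3}$.

Let $X$ be the sum of the terms of $(K'+K'')^m$ with at most $h$ factors $K''$. Choose $0<\theta<1$ with $\rho(1+\theta)<1$. Then
\[
\|X\|\leq\sum_{j\leq h}\binom mj\Bigl(\frac r2\Bigr)^j\rho^{m-3j-2}\leq\rho^{m-2}\sum_{j\leq h}\binom mjr^j\leq\rho^{-2}\Bigl(\frac r\theta\Bigr)^h\bigl(\rho(1+\theta)\bigr)^m .
\]
For $m=ah$ with $a$ large in terms of $r$, this is at most $\frac12$. Since $F=\pm K^mF$, the lemma follows.
\end{pf}

\subsection{Linear substitutions}
Identify $y_\kk$ with $x_1^{k_1-1}\cdots x_r^{k_r-1}$. Then $F\in W_{N,r}$ is a homogeneous polynomial of degree $N-r$. Denote by $\DD$ the closed unit disc and by $|F|_Z$ the supremum of $|F|$ on a set $Z$. By Cauchy's inequalities,
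\begin{equation}\label{cauchy}
|F|_{\DD^r}\leq\|F\|\leq N^r|F|_{\DD^r}.
\end{equation}

Put $(x',x'')=(x_{i-1},x_i)$ for the move $K_i^+$, and $(x',x'')=(x_i,x_{i-1})$ for $K_i^-$. The binomial theorem and the expansion $1/(2^n-1)=\sum_{j\geq1}2^{-jn}$ give
\begin{equation}\label{subst}
K_i^\pm F(x)=\sum_{j\geq1}\sum_{\epsilon=0,\pm1}\frac{\lambda_\epsilon}{2^j}\,F\Bigl(\frac{x'+\epsilon x''}{2^j},x_1,\dots,x_{i-2},x',x_{i+1},\dots,x_r\Bigr).
\end{equation}
Here $(\lambda_1,\lambda_0,\lambda_{-1})$ is $(\frac12,-1,\frac12)$ for a move with odd $b$, and $(-\frac12,0,\frac12)$ for the move with even $b$.

Let $S_i^\pm$ be the matrix of the substitution in \eqref{subst} with $j=\epsilon=1$. It is stochastic, that is, its entries are non-negative and its row sums are $1$. It bounds the absolute values of the entries of all the other substitutions in \eqref{subst}. For a path $\gamma$ put $S_\gamma=S_{\gamma_1}\cdots S_{\gamma_m}$. Its positive entries are at least $2^{-m}$. For a stochastic matrix $S$ define
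\[
Z(S)=\Bigl\{z\in\DD^r;\ z_\alpha=\sum_jS_{\alpha j}\mu_{\alpha j}x_j\ \text{ for some }x\in\DD^r\text{ and }\mu_{\alpha j}\in[-1,1]\Bigr\}.
\]

\begin{prop}\label{key}
Let $h\geq1$, $m=ah$ and $F\in\ker(1+K)$. Then
\[
\|F\|\leq2N^r(4r)^m\max_\gamma|F|_{Z(S_\gamma)},
\]
where $\gamma$ runs over the paths of length $m$ with more than $h$ long moves.
\end{prop}
\begin{pf}
The absolute values of the coefficients in \eqref{subst} add up to at most $2$. So $|K_\gamma F|_{\DD^r}\leq2^m|F|_{Z(S_\gamma)}$. There are at most $(2r)^m$ paths of length $m$. Now apply Lemma \ref{slow} and \eqref{cauchy}.
\end{pf}

\begin{lem}\label{mix}
There is an integer $h_r$, with $h_4=64$, such that for every path $\gamma$ with at least $h_r$ long moves, some column of $S_\gamma$ has at least four positive entries.
\end{lem}
\begin{pf}
To a move $K_i^\pm$ belongs a permutation $\tau$ of $\{1,\dots,r\}$ such that row $l\geq2$ of $S_i^\pm$ has support $\{\tau(l)\}$ and row $1$ has support $\{\tau(1),\tau(i)\}=\{i-1,i\}$. It satisfies $\tau(l)=l-1$ for $2\leq l<i$ and $\tau(l)=l$ for $l>i$. In particular $S_i^\pm$ is entrywise at least half a permutation matrix. So the conclusion holds for $\gamma$ as soon as it holds for a consecutive part of $\gamma$.

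Let $4\leq j\leq r$. Suppose first that all moves of $\gamma$ have $i\leq j$, and that at least $j^3$ of them have $i=j$. For $\alpha\leq j$ let $\Gamma_\alpha\subseteq\{1,\dots,j\}$ be the support of row $\alpha$ of the product of the moves made so far. A move replaces $\Gamma_\alpha$ by $\tau(\Gamma_\alpha\cup\{i\})$ if $1\in\Gamma_\alpha$, and by $\tau(\Gamma_\alpha)$ otherwise. Hence at most $j^2-j$ moves enlarge one of these sets. Since $j^3-(j^2-j)>(j-1)(j^2-j+1)$, there is a consecutive part of $\gamma$ in which no set is enlarged and which contains $j$ moves with $i=j$.

At each move in this part, $1\in\Gamma_\alpha$ implies $i\in\Gamma_\alpha$. So $\max\Gamma_\alpha$ never increases. If $\max\Gamma_\alpha<j$, then at a move with $i=j$ we have $1\notin\Gamma_\alpha$, and the maximum drops by one. This cannot happen $j$ times. Therefore $j\in\Gamma_\alpha$ for all $\alpha\leq j$ at the beginning of this part, and the conclusion holds.

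Now put $h_4=4^3$ and $h_j=j^3(h_{j-1}+1)$. Consider a path with all $i\leq j$ and at least $h_j$ long moves, where $j\geq5$. Either it has $j^3$ moves with $i=j$, or it has a consecutive part with all $i\leq j-1$ and at least $h_{j-1}$ long moves. The lemma follows by induction on $j$.
\end{pf}

\subsection{Small values of polynomials}
Fix $N\geq2$. Call a disc $\{|z-c|\leq\frac12(1-|c|+\frac1N)\}$ with $c\in\DD$ \emph{admissible}. For $\Omega\subseteq\DD$ let $\nu(\Omega)$ be the least number of admissible discs covering $\Omega$. We need the square and the ellipses
\[
\Diamond=\{z;\ |\Re z|+|\Im z|\leq1\},\qquad\Omega_\kappa=\{z;\ |z|^2+\kappa(\Im z)^2\leq1\}\quad(\kappa>0).
\]

\begin{lem}\label{cover}
$(i)$ We have $\nu(\Diamond)=O(\log N)$ and $\nu(\Omega_\kappa)=O_\kappa(\sqrt N)$.\\
$(ii)$ Let $U_1,\dots,U_4\subseteq\DD$ and $\ell\geq1$. There are at most $\ell^4\prod_i\nu(U_i)$ linear forms on the polynomials of degree at most $N$ in four variables, such that every $G$ in their common kernel satisfies
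\[
|G|_{U_1\times\cdots\times U_4}\leq3\cdot2^{-\ell}\|G\|.
\]
\end{lem}
\begin{pf}
$(i)$ Divide the set into the layers $t<1-|z|+\frac1N\leq2t$, where $t=2^{-j}$ and $0\leq j\leq\log_2N+1$. The admissible discs centred at a maximal $\frac t2$-separated subset of a layer cover that layer. A layer of $\Diamond$ lies within $O(t)$ of the four vertices, so it needs $O(1)$ discs. A layer of $\Omega_\kappa$ lies within $2t$ of the unit circle and satisfies $|\Im z|\leq2\sqrt{t/\kappa}$, so it needs $O_\kappa(t^{-1/2})$ discs. Now sum over $j$.

$(ii)$ Take minimal coverings of the $U_i$. Require the Taylor coefficients of $G$ of total degree less than $\ell$ to vanish at every quadruple $c$ of centres. Let $z$ lie in the product of the discs centred at $c$. For $|t|\leq2$ the coordinates of $c+t(z-c)$ have absolute value at most $1+\frac1N$, so $|G(c+t(z-c))|\leq3\|G\|$. This function of $t$ vanishes to order at least $\ell$ at $0$. The Schwarz lemma at $t=1$ gives the bound.
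\end{pf}

\section{The depth four case}\label{sfour}

In depth four, paths with many long moves make all rows of $S_\gamma$ almost equal. For a stochastic matrix $S$ put
\[
\Delta(S)=\tfrac12\max_{\alpha,\beta}\sum_j|S_{\alpha j}-S_{\beta j}|=1-\min_{\alpha,\beta}\sum_j\min(S_{\alpha j},S_{\beta j}).
\]
This is Dobrushin's coefficient \cite{Dob}. It lies in $[0,1]$ and satisfies $\Delta(SS')\leq\Delta(S)\Delta(S')$.

\begin{lem}\label{square}
Let $S$ be a stochastic matrix of order $4$ with $\Delta(S)\leq1/N$, and let $F\in W_{N,4}$. Then
\[
|F|_{Z(S)}^6\leq e^3\|F\|^5\,|F|_{\Diamond^4}.
\]
\end{lem}
\begin{pf}
Take $z\in Z(S)$, with $x$ and $\mu$ as in the definition. Let $z_\alpha$ be a coordinate of largest absolute value, say $1-t$. Multiplying $x$ by a number of absolute value one does not change $|F(z)|$, so we may assume $z_\alpha=1-t$. Changing the signs of some $x_j$ and of the corresponding $\mu_{\beta j}$, we may also assume $\Re x_j\geq0$ for all $j$.

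Put $p_j=S_{\alpha j}$ and $\xi=\sum p_jx_j$. Then $\Re\xi\geq z_\alpha=1-t$. For any $u=\sum p_j\mu_jx_j$ with $\mu_j\in[-1,1]$ we have
\[
\begin{split}
|\xi-u|\leq\sum_jp_j(1-\mu_j)&=\Re(\xi-u)+\sum_jp_j(1-\mu_j)(1-\Re x_j)\\
&\leq1-\Re u+2t .
\end{split}
\]
The choice $u=z_\alpha$ gives $|\Im\xi|\leq3t$. For general $u$, applying the inequality to $u$ and $-u$ then gives $|\Re u|+|\Im u|\leq1+5t$.

Every $z_\beta$ is within $2/N$ of such a number $u$, namely $\sum p_j\mu_{\beta j}x_j$. Hence $z\in(1+5t+3/N)\Diamond^4$. We also have $z\in(1-t)\DD^4$. Since $F$ is homogeneous of degree $N-4$,
\[
|F(z)|\leq e^{5t(N-4)+3}|F|_{\Diamond^4},\qquad|F(z)|\leq e^{-t(N-4)}\|F\|.
\]
Multiply the first inequality by the fifth power of the second.
\end{pf}

\noindent{\bf Proof of Theorem \ref{B}$(i)$:}
Let $a=a(4)$, and put
\[
\kappa=2^{-128a},\qquad g=\lceil\kappa^{-1}\log N\rceil,\qquad h=128g,\qquad m=ah .
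\]
A path $\gamma$ of length $m$ with more than $h$ long moves contains $2g$ disjoint consecutive parts with $64$ long moves each. At least $g$ of these parts have length at most $128a$. By Lemma \ref{mix}, the matrix of such a part has a column whose four entries are all at least $\kappa$. So its Dobrushin coefficient is at most $1-\kappa$, and
\[
\Delta(S_\gamma)\leq(1-\kappa)^g\leq1/N .
\]

Since $m=O(\log N)$, Proposition \ref{key} and Lemma \ref{square} give an absolute constant $C'$ such that
\[
\|F\|\leq e^3(2N^416^m)^6\,|F|_{\Diamond^4}\leq N^{C'}|F|_{\Diamond^4}\qquad\text{for all }F\in\ker(1+K).
\]
Choose $\ell=O(\log N)$ with $3\cdot2^{-\ell}N^{C'}<1$. Lemma \ref{cover}, with all $U_i=\Diamond$, provides $O(\log^8N)$ linear forms whose common kernel meets $\ker(1+K)$ only in $0$. Hence
\[
\dim\ker B_{N,4}=O(\log^8N).
\]
The $B_{n,j}$ with $j\leq3$ are invertible, so Proposition \ref{red}$(ii)$ gives $v(N,4)=O(\log^8N)$. Lemma \ref{orth} and Remark \ref{remE} finish the proof.\hfill$\Box$

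\section{The higher depth case}\label{shigh}

For general $r$ we use paths whose length does not depend on $N$. The square is then replaced by an ellipse.

\begin{lem}\label{ellipse}
Let $S$ be stochastic and $0<\kappa<1$. Suppose that $S_{\alpha j}\geq\kappa$ for some $j$ and for all $\alpha$ in a set $J$ of four rows. For every $z\in Z(S)$ there is an $\omega$ with $|\omega|=1$ such that the four numbers $\omega z_\alpha$, $\alpha\in J$, lie in $\Omega_{\kappa/4}$ and one of them lies in $[-1,1]$.
\end{lem}
\begin{pf}
After a rotation we may assume that $x_j$ is real. For $\alpha\in J$ we can then write $z_\alpha=\kappa u+(1-\kappa)w$ with $u=\mu_{\alpha j}x_j\in[-1,1]$ and $w\in\DD$. Thus
\[
|z_\alpha|^2=\kappa u^2+(1-\kappa)|w|^2-\kappa(1-\kappa)|u-w|^2\leq1-\kappa(\Im z_\alpha)^2 .
\]
Choose $\beta\in J$ with $|z_\beta|$ maximal. If $z_\beta=0$ there is nothing to prove. Otherwise put $\omega=\overline{z_\beta}/|z_\beta|$. Then $\omega z_\beta\in[-1,1]$, and for $\alpha\in J$,
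\[
|\Im(\omega z_\alpha)|\leq|\Im z_\alpha|+|\Im z_\beta|\leq2\sqrt{(1-|z_\alpha|^2)/\kappa}.
\]
This says that $\omega z_\alpha\in\Omega_{\kappa/4}$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{B}$(ii)$:}
Put $h=h_r$, $m=a(r)h$ and $\kappa=2^{-m}$. These numbers depend only on $r$. Choose $\ell=O_r(\log N)$ with
\begin{equation}\label{ell}
6N^r(4r)^m2^{-\ell}<1 .
\end{equation}

For $F\in W_{N,r}$ and a set $J\subseteq\{1,\dots,r\}$ of four elements, write
\[
F=\sum_{u}u\cdot G_{J,u}(x_\alpha;\alpha\in J),
\]
where $u$ runs over the monomials of degree at most $N-r$ in the other $r-4$ variables. There are at most $N^{r-4}$ such monomials. Each $G_{J,u}$ is homogeneous, and $\sum_u\|G_{J,u}\|=\|F\|$.

Impose on every $G_{J,u}$ the conditions of Lemma \ref{cover}$(ii)$, for each of the four products having one factor $\Diamond$ and three factors $\Omega_{\kappa/4}$. The total number of linear conditions on $F$ is
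\[
O_r\bigl(N^{r-4}\cdot\ell^4\cdot N^{3/2}\log N\bigr)=O_r\bigl(N^{r-5/2}\log^5N\bigr).
\]

Suppose that $F\in\ker(1+K)$ satisfies all of them. Let $\gamma$ be a path of length $m$ with more than $h$ long moves, and let $z\in Z(S_\gamma)$. By Lemma \ref{mix}, Lemma \ref{ellipse} applies to $S_\gamma$ for some $J$. Since the $G_{J,u}$ are homogeneous and $[-1,1]\subseteq\Diamond$, we obtain
\[
|F(z)|\leq\sum_u|G_{J,u}(\omega z_\alpha;\alpha\in J)|\leq3\cdot2^{-\ell}\|F\|.
\]
Proposition \ref{key} and \eqref{ell} now force $F=0$. Therefore
\[
\dim\ker B_{N,r}=O_r(N^{r-5/2}\log^5N)\qquad\text{for every }r\geq4 .
\]

By Proposition \ref{red}$(ii)$, $v(N,r)=O_r(N^{r-5/2}\log^5N)$. Lemma \ref{orth}, Remark \ref{remE} and \eqref{dim} finish the proof.\hfill$\Box$

\begin{rem}
By Proposition \ref{red}, the conjecture of Jin and Li, together with its extension to $N\not\equiv r\bmod2$, would follow if $-1$ were never an eigenvalue of $K$. The arguments above bound the dimension of this eigenspace, but they do not show that it is zero.
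\end{rem}

\end{document}
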